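\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Billiard characterization of spheres: a short proof]
      {A short proof of the billiard characterization of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A convex hypersurface has the Gutkin property if, for some acute angle $\delta$, every chord meeting it at the angle $\delta$ at one end does so at both ends. M.~Bialy proved that in $\mathbf{R}^d$, $d\geq 3$, this property characterizes round spheres. We give a short self-contained proof, the same in all dimensions. It rests on the observation that two such chords leaving a point in opposite tangential directions have equal length.
\end{abstract}

\maketitle

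\section{\bf Introduction and main result}

Let $S$ be the boundary of a compact convex body in $\mathbf{R}^d$, and assume that $S$ is smooth and that its principal curvatures are positive. Following \cite{B0}, \cite{B}, we say that $S$ is a \emph{Gutkin billiard table} if there is an angle $\delta\in(0,\pi/2)$ with the following property: whenever a chord $[p,q]$ of $S$ makes the angle $\delta$ with $T_pS$, it makes the angle $\delta$ with $T_qS$ as well.

In the plane, Gutkin \cite{gu} showed that non-circular tables of this kind exist for the angles solving $\tan(m\delta)=m\tan\delta$ with an integer $m>3$ (see also \cite{ASTW}). Bialy discovered that they have no counterpart in space. The purpose of this note is to give an elementary proof of his result.

\begin{theorem}[Bialy \cite{B0}, \cite{B}]\label{main}
For $d\geq3$, every Gutkin billiard table in $\mathbf{R}^d$ is a round sphere.
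\end{theorem}

The original proof is divided between two papers. In \cite{B0}, the symplectic property of the billiard map is used to show that this map takes geodesics of $S$ to geodesics. An equation for the torsion then implies that geodesics tangent to principal directions are planar. This settles the case $d=3$, and for $d>3$ it shows that $S$ has constant width. The case $d>3$ is finished in \cite{B}, by means of a quadratic equation for the principal curvatures and inequalities for planar Gutkin curves of constant width.

The proof below needs no symplectic geometry, planarity of geodesics or constant width. It uses only first derivatives of the length $l(p,v)$ of the chord which leaves $p$ at the angle $\delta$ above a unit tangent vector $v$. The new step is to fix $p$ and rotate $v$. The length then obeys a first order differential equation which is unchanged by $v\mapsto -v$, and this forces $l(p,-v)=l(p,v)$. The symmetry implies in a few lines that all points of $S$ are umbilic.

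Some ingredients have appeared before. The two angle conditions are differentiated in \cite{ASTW} for plane curves, and in \cite[Lemma 3.4]{B} for a special configuration of chords. Formula (\ref{geo}) below, with $\lambda$ written as a non-vanishing square root, is derived by the symplectic method in \cite[Section 2.3]{B0}. Uniqueness for a differential equation is also exploited in \cite{B0}, for the torsion along a geodesic. None of these results is assumed here.

Section 2 fixes the notation. Three lemmas on the chords are established in Section 3, and the theorem is deduced from them in Section 4.

\section{\bf Preliminaries}

From now on $S\subset\mathbf{R}^d$, $d\geq 3$, is a Gutkin billiard table, and
$$
s=\sin\delta>0,\qquad c=\cos\delta>0.
$$

\subsection{Curvature}
Let $n=n(p)$ be the inner unit normal at $p\in S$, and let $A=-dn$ be the shape operator. We write $U_p$ for the unit sphere of $T_pS$, and $US$ for the unit tangent bundle. Since $d\geq3$, the sphere $U_p$ is connected. For $v\in U_p$ put
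$$
k=\langle Av,v\rangle,\qquad w=Av-kv.
$$
The vector $w$ is orthogonal to $v$ and $n$, and it vanishes exactly when $v$ is a principal direction. Both $k$ and $|w|^2$ are smooth even functions of $v$.

\subsection{Chords}
Given $(p,v)\in US$, rotate the pair $v,n$ through the angle $\delta$:
$$
u=cv+sn,\quad a=cn-sv,\qquad\text{so that}\qquad v=cu-sa,\quad n=su+ca.
$$
The ray from $p$ in the direction $u$ enters the interior of the body. By convexity it meets $S$ at exactly one more point
$$
q=p+lu,
$$
and it does so transversally. Hence $l=l(p,v)$ is a smooth positive function on $US$. The Gutkin property says that $\langle n(q),u\rangle=-s$, that is,
$$
n(q)=-su+cb,
$$
where $b=b(p,v)$ is a unit vector orthogonal to $u$.

\section{\bf Some lemmas}

We begin by expressing the normal at $q$ through $l$ and the curvature at $p$.

\begin{lemma}\label{l1}
There is a continuous, nowhere vanishing function $\lambda$ on $US$ such that
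\begin{equation}\label{b}
\lambda b=\Big(\frac{kl}{s}-1\Big)a-lw.
\end{equation}
In particular,
\begin{equation}\label{norm}
\lambda^2=\Big(\frac{kl}{s}-1\Big)^2+l^2|w|^2.
\end{equation}
\end{lemma}

\begin{proof}
On the manifold of pairs of distinct points of $S$ consider the functions
$$
F(p,q)=\langle n(p),q-p\rangle-s|q-p|,\qquad G(p,q)=F(q,p).
$$
By the Gutkin property they have the same zeros. At the zero $(p,q)$ determined by $(p,v)\in US$, we have for $\xi\in T_pS$ and $\eta\in T_qS$:
\begin{align*}
d_pF(\xi)&=-l\langle A\xi,u\rangle+s\langle u,\xi\rangle=c\,\langle sv-lAv,\xi\rangle,\\
d_qF(\eta)&=\langle n(p)-su,\eta\rangle=c\,\langle a,\eta\rangle,\\
d_pG(\xi)&=\langle n(q)+su,\xi\rangle=c\,\langle b,\xi\rangle.
\end{align*}
The chord is transversal to $S$ at both ends, so orthogonal projection from $u^\perp$ to either $T_pS$ or $T_qS$ is injective. As $a$ and $b$ are unit vectors in $u^\perp$, we get $d_qF\neq0$ and $d_pG\neq0$. Thus near $(p,q)$ the common zero set is a hypersurface with tangent space $\ker dF=\ker dG$. Therefore $dF=\lambda\,dG$ at $(p,q)$ for some $\lambda\neq0$.

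Comparing $d_pF$ with $d_pG$, we see that the projection of $\lambda b$ to $T_pS$ is
$$
sv-lAv=(s-kl)v-lw.
$$
The right-hand side of (\ref{b}) has the same projection. Both sides of (\ref{b}) lie in $u^\perp$, so they are equal. Taking the scalar product of (\ref{b}) with $b$ shows that $\lambda$ is continuous, and taking norms gives (\ref{norm}).
\end{proof}

Next we differentiate $l$ along two kinds of curves $(p(t),v(t))$ in $US$.

\begin{lemma}\label{l2}
1. If $p$ is fixed and $v$ moves in $U_p$, then
\begin{equation}\label{rot}
\frac{d}{dt}\Big(\frac{2s}{l}\Big)=\frac{c^2}{\lambda}\,\dot k.
\end{equation}

2. If $p$ moves along a geodesic with unit velocity $v$, then
\begin{equation}\label{geo}
\dot l=c(\lambda-1).
\end{equation}
\end{lemma}

\begin{proof}
The velocity $\dot q=\dot p+l\dot u+\dot l u$ is orthogonal to $n(q)=cb-su$, so in both cases
\begin{equation}\label{var}
s\dot l=\langle \dot p+l\dot u,\ cb-su\rangle.
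\end{equation}

1. Here $\dot p=0$, $\dot u=c\dot v$ and $\dot k=2\langle w,\dot v\rangle$. The vector $\dot v$ is orthogonal to $v$ and $n$, hence to $u$ and $a$. So (\ref{var}) and (\ref{b}) give
$$
s\dot l=c^2l\,\langle\dot v,b\rangle=-\frac{c^2l^2}{\lambda}\langle\dot v,w\rangle=-\frac{c^2l^2}{2\lambda}\,\dot k,
$$
which is (\ref{rot}).

2. Here $\dot p=v=cu-sa$, $\dot v=kn$ and $\dot n=-kv-w$, whence $\dot u=ka-sw$. By (\ref{b}),
$$
\dot p+l\dot u=cu+(kl-s)a-slw=cu+s\lambda b.
$$
Now (\ref{var}) reads $s\dot l=sc(\lambda-1)$.
\end{proof}

The last lemma is the heart of the argument.

\begin{lemma}\label{l3}
For all $(p,v)\in US$ we have
$$
l(p,-v)=l(p,v),\qquad \lambda(p,-v)=\lambda(p,v).
$$
\end{lemma}

\begin{proof}
Fix $p$. Since $U_p$ is connected, $\lambda$ has a constant sign $\varepsilon=\pm1$ on it. For the same reason, the odd continuous function $l(p,v)-l(p,-v)$ vanishes at some $v_0\in U_p$.

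Let $v(t)$ be any smooth path in $U_p$ with $v(0)=v_0$. The functions $k(t)$ and $|w(t)|^2$ are the same for the paths $v(t)$ and $-v(t)$. Hence, by (\ref{rot}) and (\ref{norm}), the two functions $y(t)=l(p,\pm v(t))$ solve the same equation
$$
\dot y=-\frac{\varepsilon\,c^2\,\dot k(t)\,y^2}{2\sqrt{(k(t)y-s)^2+s^2|w(t)|^2y^2}}.
$$
Its right-hand side is smooth on the open set of $(t,y)$ where the radicand is positive. This set contains the graphs of both solutions, because $\lambda\neq0$. The solutions agree at $t=0$, so by uniqueness they agree for all $t$. Every point of $U_p$ lies on such a path, and thus $l$ is even in $v$. By (\ref{norm}), so is $\lambda=\varepsilon|\lambda|$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}

\underline{Step 1}. \emph{The function $\lambda$ is identically $1$.} Let $\gamma$ be the geodesic with initial condition $(p,v)\in US$, and put $L(t)=l(\gamma(t),\dot\gamma(t))$. By Lemma \ref{l3}, the corresponding function for the reversed geodesic $\gamma(-t)$ is $L(-t)$. Applying (\ref{geo}) to both geodesics, we obtain
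$$
\dot L(0)=c\,(\lambda(p,v)-1),\qquad -\dot L(0)=c\,(\lambda(p,-v)-1).
$$
The right-hand sides are equal, again by Lemma \ref{l3}. Hence both are zero.
\vskip3mm

\underline{Step 2}. \emph{Every point $p\in S$ is umbilic.} Since $\lambda=1$, formula (\ref{rot}) shows that the function
$$
\frac{2s}{l}-c^2k
$$
is constant on $U_p$. In a principal direction $w=0$, so (\ref{norm}) gives $kl/s-1=\pm1$. As $kl>0$, this means that $2s/l=k$, and the value of the constant is
$$
k-c^2k=s^2k.
$$
This holds for each principal curvature $k$ at $p$, so all of them coincide.
\vskip3mm

\underline{Step 3}. It is classical that $S$ must now be a sphere, and our formulas also show this directly. We have $A=k\cdot\mathrm{Id}$, where $k=k(p)=2s/l(p,v)$ for every $v\in U_p$. By (\ref{geo}) and Step 1, $k$ is constant along all geodesics, hence on $S$. The map $p\mapsto p+n(p)/k$ then has zero differential, so its image is a single point. Therefore $S$ is the sphere of radius $1/k$ about this point. \qed

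\begin{remark}
The curvature assumption can be dropped: the theorem holds for the boundary of any smooth compact convex body. Indeed, positivity of $k$ was first used in Step 2. The set of points at which $A$ is positive definite is open, and it contains any point of $S$ farthest from the origin. On a connected component of this set, Steps 2 and 3 give $A=k\cdot\mathrm{Id}$ with a constant $k>0$. By continuity of $A$ the component is also closed, so it is all of $S$.
\end{remark}

\end{document}
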